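# The decomposition of primes in radical extensions of arbitrary number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scofield and Smith completed the description of how rational primes split in $\mathbb Q(\sqrt[n]{a})$. We determine all ramification indices and residue degrees above any prime $\mathfrak p$ in $K(\sqrt[n]{a})$, for any number field $K$. There is no hypothesis on $n$, on $v_{\mathfrak p}(a)$, on the ramification of $K$, or on its roots of unity. The answer is a closed formula in invariants given by finitely many congruences. We also treat any number of radicals and give an application to common index divisors.

## 1. Introduction

Let $K$ be a number field and $\mathfrak p$ a prime of $K$ above $p$. Let $L=K(\sqrt[n]a)$, with $x^n-a$ irreducible over $K$. The decomposition of $\mathfrak p$ in $L$ is known in the following cases.

- **$K=\mathbb Q$.** Vélez [V2] treated $n=p^m$. For general $n$, Smith [Sm] treated odd $p$, and Scofield and Smith [SS, Theorem 1.1] treated $p=2$.
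- **$\mu_n\subset K$.** Hecke [H, §39] treated prime $n$. Chatelain [Ch], in joint work with Kerkour, extended his criteria to composite $n$.
- **General $K$.** Mann and Vélez [MV] treated tame cases and the case $\gcd(n,v_{\mathfrak p}(a))=1$. Vélez [V1] treated $n=p$. Smith [Sm] treated $\mathfrak p\mid a$ with $p\nmid\gcd(n,v_{\mathfrak p}(a))$. He also treated other wild cases under hypotheses on $K_{\mathfrak p}$, such as tameness over $\mathbb Q_p$ or the absence of $p$-th roots of unity.

Degrees of radical extensions of arbitrary fields are computed in [CPPP], which does not treat the decomposition of primes.

Theorems A and B below remove all these restrictions. The main theorem of [SS] is the case $K=\mathbb Q$, $p=2$. The main new work is in Cases II and III of Theorem A, where the completion has some but not all of the relevant $p$-power roots of unity. Theorem D extends the law to several radicals. Corollary E gives the sharp growth rate of the number of local ring generators. To my knowledge, these results are new outside the cases listed above.

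## 2. The decomposition law

Put $F=K_{\mathfrak p}$, with normalized valuation $v$, uniformizer $\pi$ and residue field $\mathbb F_q$. Let $U$ be the maximal unramified extension of $F$. Let
$$C=F(\mu_\infty)=U(\mu_{p^\infty}).$$
We write $i=\sqrt{-1}$, and $\varphi$ is Euler's function.

The *type* of a finite étale $F$-algebra is the formal sum of the symbols $[e,f]$ over its factor fields. Here $e$ is the ramification index and $f$ the residue degree over $F$. Let $T(n,a)$ be the type of $F[x]/(x^n-a)$. If $x^n-a$ is irreducible over $K$, then $T(n,a)=\sum_k[e_k,f_k]$ says exactly that
$$\mathfrak p\mathcal O_L=\prod_k\mathfrak P_k^{e_k},\qquad f(\mathfrak P_k/\mathfrak p)=f_k.$$

We use some constants that depend only on $F$. Let $F'=F(\mu_{2p})$, with ramification index $e'$ and residue degree $f'$ over $F$. Define $u\le w$ by
$$p^u=\#\mu_{p^\infty}(F'),\qquad p^w=\#\mu_{p^\infty}(UF').$$
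Both are finite, since $\varphi(p^w)$ divides $e'v(p)$. Fix a root of unity $\xi$ of order $p^w$.

From now on, $[e_j,f_j]$ denotes the type of $F_j=F(\mu_{p^j})$. It is $[1,1]$ if $p^j\le2$. Otherwise Lemma 1 below, applied to $F'$ and $UF'$, gives
$$e_j=e'p^{\max(0,\,j-w)},\qquad f_j=f'p^{\max(0,\,\min(j,w)-u)}.$$
Put $g_j=\varphi(p^j)/(e_jf_j)$.

**Theorem A.** *Let $a\in F^\times$ and $m\ge0$.*

**Case I: $p$ is odd and $\mu_p\not\subset F$.** *Let $s\le m$ be maximal with $a\in F^{\times p^s}$. Then*
$$T(p^m,a)=\sum_{j=0}^s g_j\,[p^{m-s}e_j,\ f_j].$$

**Case II: $\mu_{2p}\subset F$.** *Let $t\le m$ be maximal with $a\in U^{\times p^t}$. Let $p^r$ be the order of $a$ in $F^\times/F^{\times p^t}$. Put $u_0=\min(u,t)$ and $w_0=\min(w,t)$. Then $r\le u_0$ and*
$$T(p^m,a)=\sum_{j=0}^{t-w_0}T_j,$$
*with $T_j$ given by the table below. In $T_j$, the symbol $\langle f\rangle$ abbreviates $[p^{m-t+j},f]$, and*
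$$Z(h)=p^{\min(u,h)}\langle1\rangle+\varphi(p^u)\sum_{1\le k\le h-u}\langle p^k\rangle .$$

| Range | $T_j$ |
|---|---|
| $j=0=r$ | $Z(w_0)$ |
| $j=0<r$ | $p^{u_0-r}\,\langle p^{w_0-u_0+r}\rangle$ |
| $0<j<r$ | $\varphi(p^{u-r+j})\,\langle p^{w-u+r-j}\rangle$ |
| $0<j=r$ | $Z(w)-p^{u-1}\langle p^{w-u}\rangle$ |
| $j>r$ | $\varphi(p^u)\,\langle p^{w-u}\rangle$ |

**Case III: $p=2$ and $i\notin F$.** *Let $s\le m$ be maximal with $a\in\pm F^{\times2^s}$. Write $a=\varepsilon b^{2^s}$ with $\varepsilon=\pm1$ and $b\in F$. Put $J=\{0,\dots,s\}$ if $\varepsilon=1$, and $J=\{s+1\}$ if $\varepsilon=-1$.*

*If $s=m$, then $T(2^m,a)=\sum_{j\in J}g_j[e_j,f_j]$. If $s<m$, then $T(2^m,a)=\sum_{j\in J}g_jS_j$, where $S_j$ is given by the first rule that applies.*

1. *$S_j=2\,[2^{m-s-1}e_j,\ f_j]$ if $j=u$ and $\zeta_{2^u}b\in F(i)^{\times2}$.*
2. *$S_j=[2^{m-s-1}e_j,\ 2f_j]$ if one of the following holds:*
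   - *$j\le1$ and $(-1)^jb\in U^{\times2}$;*
   - *$2\le j<w$ and $b\in\pm U^{\times2}$;*
   - *$j=w$ and $\xi b\in U(i)^{\times2}$.*
3. *$S_j=[2^{m-s}e_j,\ f_j]$ otherwise.*

Section 5 turns the conditions involving $U$ into congruences. The next theorem passes to general $n$ by a tame step, as in [Sm] and [SS].

**Theorem B.** *Let $n=p^mn_0$ with $p\nmid n_0$. For each symbol $[e,f]$ of $T(p^m,a)$, put $H=F'$ if we are in Case I with $j\ge1$, and $H=F$ otherwise. Let $v_H$ be the normalized valuation of $H$ and $\pi_H$ a uniformizer. Put $d=\gcd(n_0,v_H(a))$, and let $a_H$ be the residue of $a\pi_H^{-v_H(a)}$.*

*Then $T(n,a)$ is obtained by replacing each $[e,f]$ with*
$$\sum_\gamma\,[\,e\,n_0/d,\ f\deg\gamma\,],$$
*where $\gamma$ runs over the monic irreducible factors of $Y^d-a_H$ over $\mathbb F_{q^f}$.*

The data for $H=F'$ are explicit. Fix $\varpi$ with $\varpi^{p-1}=-p$, and recall that $\mathbb Q_p(\mu_p)=\mathbb Q_p(\varpi)$. In Case I, write $v(p)/(p-1)=h/e^*$ in lowest terms and put $\kappa=\varpi^{e^*}/\pi^h$. Then
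$$\kappa^{(p-1)/e^*}=-p/\pi^{v(p)}.$$
So $F(\kappa)/F$ is unramified, and $F'/F(\kappa)$ is totally ramified of degree $e^*$. Hence $e'=e^*$. If $h_1h+h_2e'=1$, then $\pi_{F'}=\varpi^{h_1}\pi^{h_2}$ satisfies $\pi_{F'}^{e'}=\kappa^{h_1}\pi$. Therefore
$$v_{F'}(a)=e'v(a),\qquad a_{F'}=a_F\,\bar\kappa^{-h_1v(a)}.$$

## 3. Preliminaries

We use two standard facts.

- The factor fields of an étale $F$-algebra $R$ correspond to the Galois orbits on $\operatorname{Hom}_F(R,\overline F)$. A factor has type $[e,f]$ exactly when its orbit consists of $f$ inertia orbits of size $e$. Frobenius permutes these inertia orbits cyclically.
- (Capelli [La, VI.9.1].) Let $H$ be a field, containing $i$ if $p=2$. If $y\in H$ is not a $p$-th power, then $X^{p^k}-y$ is irreducible over $H$ for all $k$.

**Lemma 1.** *Let $H\supset\mu_{2p}$ be a field of characteristic $0$ with $\mu_{p^\infty}(H)=\mu_{p^h}$.*

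1. *The cyclotomic character identifies $\operatorname{Gal}(H(\mu_{p^\infty})/H)$ with $1+p^h\mathbb Z_p$.*
2. *An element $b\in H^\times$ is a $p$-th power in $H(\mu_{p^\infty})$ if and only if $b\in\mu_{p^h}H^{\times p}$. It is then a $p$-th power in $H(\mu_{p^{h+1}})$.*
3. *If $\zeta$ has order $p^j>p^h$ and $b\in H^\times$, then $\zeta b$ is not a $p$-th power in $H(\zeta)$.*

*Proof.* The nontrivial closed subgroups of $1+2p\mathbb Z_p$ all have the form $1+p^k\mathbb Z_p$. This gives (1). Thus $H(\mu_{p^{h+1}})$ is the only subextension of degree $p$, and Kummer theory gives (2).

If $\zeta b$ were a $p$-th power in $H(\zeta)$, then $b$ would be one in $H(\mu_{p^\infty})$, and hence in $H(\zeta)$ by (2). Then $\zeta$ would be a $p$-th power in $H(\zeta)$, contradicting (1). ∎

The next lemma is a case of Schinzel's theorem on abelian binomials [Sch, Theorem 2]. We include the known short proof.

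**Lemma 2.** *Let $b\in F^\times\cap C^{\times p^k}$. In Case I, $b\in F^{\times p^k}$. In Case III, $b^2\in F^{\times 2^k}$.*

*Proof.* Write $b=\alpha^{p^k}$ with $\alpha\in C$. Let $\gamma\in\operatorname{Gal}(C/F)$ act on $\mu_{p^k}$ by the integer exponent $c$. Every element of $\operatorname{Gal}(C/F)$ commutes with $\gamma$ and multiplies $\alpha$ by an element of $\mu_{p^k}$. It therefore fixes $\alpha^c/\gamma(\alpha)$. Taking $p^k$-th powers gives $b^{c-1}\in F^{\times p^k}$.

We can choose $c\not\equiv1\pmod p$ in Case I, and $c\equiv3\pmod4$ in Case III. ∎

**Lemma 3.** *Let $k\le m$. Suppose $X^{p^{m-k}}-y$ is irreducible over $U(y)$ for every root $y$ of $Y^{p^k}-a$. Then $T(p^m,a)$ is obtained from $T(p^k,a)$ by multiplying each ramification index by $p^{m-k}$.*

*Proof.* The field $U(y)$ is the maximal unramified extension of $F(y)$. So $F(y)[X]/(X^{p^{m-k}}-y)$ is a totally ramified field extension of $F(y)$. ∎

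**A Frobenius lift in Case II.** By Lemma 1, the cyclotomic character maps $\operatorname{Gal}(\overline F/F)$ onto $1+p^u\mathbb Z_p$, and maps inertia onto $1+p^w\mathbb Z_p$. The Frobenius lifts map onto a coset that generates the quotient. We can therefore fix a Frobenius lift $\sigma$ that acts on $\mu_{p^\infty}$ by a positive integer exponent $\chi$ with
$$v_p(\chi-1)=u.$$
If $u=w$, take $\chi=1+p^u$. Put $\Sigma_k=1+\chi+\dots+\chi^{k-1}$, with $\Sigma_0=0$. Since $\chi\in1+2p\mathbb Z_p$, we have
$$v_p(\Sigma_k)=v_p(k).\tag{1}$$

## 4. Proofs of Theorems A and B

### Case I

This follows Vélez's approach over $\mathbb Q$ [V2]. Write $a=b^{p^s}$ with $b\in F$. The roots of $Y^{p^s}-a$ are the $\zeta b$ with $\zeta\in\mu_{p^s}$. Hence $T(p^s,a)=\sum_{j\le s}g_j[e_j,f_j]$.

If $s<m$, then $b\notin F^{\times p}$. By Lemma 2, no $\zeta b$ is a $p$-th power in $C$. So $X^{p^{m-s}}-\zeta b$ is irreducible over $C\supset U(\zeta b)$, and Lemma 3 applies.

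### Case II

**Reduction to exponent $p^t$.** Write $a=b^{p^t}$ with $b\in U$. Suppose $t<m$, and let $\zeta\in\mu_{p^t}$. Then $\zeta b$ is not a $p$-th power in $U(\zeta)=U(\zeta b)$. If $\zeta\in U$, this follows from the maximality of $t$. Otherwise it is Lemma 1(3) with $H=U$. By Capelli's theorem and Lemma 3, it suffices to compute $T(p^t,a)$.

**The invariant $r$.** Let $\xi_0$ generate $\mu_{p^t}(U)=\mu_{p^{w_0}}$. Since $\sigma b\in U$, we have $\sigma b=\xi_0^{\,c}b$ for some integer $c$.

The element $a^k$ lies in $F^{\times p^t}$ if and only if some $\xi_0^{\,z}b^k$ is fixed by $\sigma$. This means that
$$(\chi-1)z+kc\equiv0\pmod{p^{w_0}}$$
has a solution $z$, which happens exactly when $p^{u_0}\mid kc$. Thus $r\le u_0$, and $v_p(c)=u_0-r$ if $r>0$. If $r=0$, we choose $b\in F$ and $c=0$.

**Cycle lengths.** Consider a map $z\mapsto\chi z+c'$ on $\mathbb Z/p^h$. Its $k$-th iterate moves $z$ by $\Sigma_k\cdot((\chi-1)z+c')$. By (1),
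$$\text{the cycle through }z\text{ has length equal to the additive order of }(\chi-1)z+c'.\tag{2}$$
For $c'=0$ there are $p^{\min(u,h)}$ fixed points. For $1\le k\le h-u$, the elements of order $p^{u+k}$ form $\varphi(p^u)$ cycles of length $p^k$. So multiplication by $\chi$ on $\mathbb Z/p^h$ has cycle type $Z(h)$.

**The term $T_0$.** The roots $\xi_0^{\,z}b$, with $z\in\mathbb Z/p^{w_0}$, are fixed by inertia. Frobenius acts on them by $z\mapsto\chi z+c$. If $r=0$, the cycle type is $Z(w_0)$. If $r>0$, then $v_p(c)<u$, so by (2) every cycle has length $p^{w_0-u_0+r}$. This gives the first two rows.

**The terms $T_j$ for $j\ge1$.** The remaining roots are the $\zeta b$ with $\zeta$ of order $p^{w+j}$, where $1\le j\le t-w$. If there are any, then $u_0=u$ and $w_0=w$.

By Lemma 1(1), the inertia orbit of $\zeta b$ is $\zeta b\,\mu_{p^j}$, of size $p^j$. Label this orbit by the unit $z\in(\mathbb Z/p^w)^\times$ with $\zeta^{p^j}=\xi_0^{\,z}$. The labelling is bijective. Since $\sigma(\zeta b)=\zeta^\chi\xi_0^{\,c}b$, Frobenius acts on labels by
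$$z\longmapsto\chi z+p^jc.$$
Now $(\chi-1)z$ has valuation $u$. The term $p^jc$ has valuation $u-r+j$ if $r>0$, and is zero if $r=0$. We apply (2).

- If $j<r$, all cycles have length $p^{w-u+r-j}$. There are $\varphi(p^w)$ labels, hence $\varphi(p^{u-r+j})$ cycles.
- If $j>r$, all cycles have length $p^{w-u}$. There are $\varphi(p^u)$ of them.
- If $j=r$, then $z_0=p^jc/(\chi-1)$ is a $p$-adic unit. In the coordinate $y=z+z_0$, the map is $y\mapsto\chi y$ on the set $\{y\in\mathbb Z/p^w:y\not\equiv z_0\bmod p\}$. The omitted class consists of $p^{w-1}$ units, which form $p^{u-1}$ cycles of length $p^{w-u}$. We remove these cycles from $Z(w)$.

This gives the last three rows.

### Case III

The roots of $Y^{2^s}-a$ are the $\zeta b$ with $\zeta$ of order $2^j$ and $j\in J$. Hence $T(2^s,a)=\sum_{j\in J}g_j[e_j,f_j]$, which settles the case $s=m$.

Suppose $s<m$. The maximality of $s$ gives
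$$b\notin\pm F^{\times2}.\tag{3}$$

Let $y$ be a root of $Y^{2^{s+1}}-a$, so $y^2=\zeta b$. We claim that $X^{2^{m-s-1}}-y$ is irreducible over $C(y)$.

- If $y\notin C$, then $X^{2^{m-s}}-\zeta b$ is irreducible over $C$ by Capelli's theorem. The claim follows by comparing degrees.
- If $y\in C$, then $y$ is not a square in $C$. Otherwise $b\in C^{\times4}$, so $b^2\in F^{\times4}$ by Lemma 2, contradicting (3). Capelli's theorem again gives the claim.

By Lemma 3, it remains to compute $T(2^{s+1},a)$. For this we decide whether $F_j[Y]/(Y^2-\zeta b)$ is split, an unramified field, or a ramified field over $F_j$. That is, for $H=F$ and $H=U$, we decide whether $\zeta b$ is a square in $H(\zeta)$. Put $h=u$ if $H=F$, and $h=w$ if $H=U$.

- If $j\le1$, the condition is $(-1)^jb\in H^{\times2}$.
- If $2\le j<h$, then $H(\zeta)=H(i)$, and $\zeta$ is a square there. The condition is $b\in H(i)^{\times2}$, or equivalently $b\in\pm H^{\times2}$.
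- If $j=h$, the condition is $\zeta_{2^h}b\in H(i)^{\times2}$. Indeed, all primitive $2^h$-th roots of unity lie in one square class of $H(i)$.
- If $j>h$, the condition fails, by Lemma 1(3) for $H(i)$.

For $H=F$, (3) excludes the first two possibilities, which gives rule 1. Taking $H=U$ gives rules 2 and 3. This proves Theorem A. ∎

### Proof of Theorem B

The map $\alpha\mapsto(\alpha^{n_0},\alpha^{p^m})$ is a Galois-equivariant bijection on roots. Hence
$$F[x]/(x^n-a)\cong F[x]/(x^{p^m}-a)\otimes_FF[x]/(x^{n_0}-a).$$
Let $E$ be a factor field of the first algebra on the right, of type $[e,f]$. By the proof of Theorem A, $E$ contains $H$, and $e(E/H)$ is a power of $p$.

The substitution $y=\pi_H^{v_H(a)/d}Y$ turns $y^d-a$ into a scalar multiple of a monic polynomial with separable reduction $Y^d-a_H$. By Hensel's lemma, $E[y]/(y^d-a)$ is a product of unramified extensions $E_\gamma/E$ of degrees $\deg\gamma$.

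In $E_\gamma$, the normalized valuation of $y$ is $e(E/H)v_H(a)/d$. This is prime to $n_0/d$. So $X^{n_0/d}-y$ defines a totally ramified field extension of $E_\gamma$ of degree $n_0/d$. ∎

## 5. The invariants as congruence conditions

In Case II we use one auxiliary unit, which depends only on $F$. It is a variant of Hasse's primary elements.

Let $U_0/F$ be the unramified extension of degree $p^w$. It contains $\xi$, since $F(\xi)/F$ is unramified of degree $p^{w-u}$. Choose $\beta\in\mathcal O_{U_0}$ whose trace to $F$ is a unit, and put
$$\theta=\sum_{k=0}^{p^w-1}\xi^{-\Sigma_k}\sigma^k(\beta),\qquad\omega=\theta^{p^w}.$$
Modulo the maximal ideal, $\theta$ is congruent to the trace of $\beta$, so it is a unit. We have $\Sigma_{k+1}=1+\chi\Sigma_k$, and $p^w\mid\Sigma_{p^w}$ by (1). Hence $\sigma\theta=\xi\theta$, and so $\omega\in\mathcal O_F^\times$.

**Proposition C.** *Let $b\in F^\times$ and $k\ge0$.*

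1. *We have $b\in F^{\times p^k}$ if and only if $p^k\mid v(b)$ and $b\pi^{-v(b)}$ is a $p^k$-th power modulo $\mathfrak p^{\,kv(p)+\lfloor v(p)/(p-1)\rfloor+1}$.*
2. *In Case II, $b\in U^{\times p^k}$ if and only if $b\,\omega^{-cp^{\max(0,k-w)}}\in F^{\times p^k}$ for some $0\le c<p^w$.*
3. *(Hecke.) Let $H/\mathbb Q_2$ be finite. An element of $H^\times$ is a square in the maximal unramified extension of $H$ if and only if its valuation is even and its unit part is a square modulo $4$.*

*Proof.* Part (1) follows from the standard equality $(1+\pi^h\mathcal O_F)^p=1+\pi^{h+v(p)}\mathcal O_F$ for $h>v(p)/(p-1)$.

For (2), put $\theta_k=\theta^{p^{\max(0,w-k)}}$. Then $\sigma\theta_k/\theta_k$ generates $\mu_{p^k}(U)$. If $\alpha\in U$ and $\alpha^{p^k}=b$, then $\sigma\alpha/\alpha\in\mu_{p^k}(U)$. So $\alpha/\theta_k^{\,c}$ is fixed by $\sigma$ for some $0\le c<p^w$, and
$$\alpha\in\theta_k^{\,c}F^\times.\tag{4}$$
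Since $\theta_k^{p^k}=\omega^{p^{\max(0,k-w)}}$, the condition is necessary. It is sufficient because $\theta_k\in U$.

For (3), let $c\in\mathcal O_H$. A square root of $1+4c$ is $1+2z$, where $z^2+z=c$, so it generates an unramified extension. If the residue of $c$ has absolute trace $1$, this is the unramified quadratic extension. Kummer theory now gives both directions. ∎

In Case III, use part (3) with $H=F$ and with $H=F(\xi)$. The maximal unramified extension of the latter is $U(i)$. Thus, once the constants of $F$ are fixed, every condition on $a$ in Theorem A is a valuation condition or a finite congruence test.

## 6. Several radicals

Let $a_1,\dots,a_l\in F^\times$, and put
$$R=F[x_1,\dots,x_l]/(x_1^{n_1}-a_1,\dots,x_l^{n_l}-a_l).$$
If $L=K(\sqrt[n_1]{a_1},\dots,\sqrt[n_l]{a_l})$ has degree $\prod n_k$ over $K$, the type of $R$ is the decomposition of $\mathfrak p$ in $L$. The remark after Theorem D covers smaller degrees.

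Define a finite set $\Theta$, depending only on $F$, as follows.

- In Case I, $\Theta=\{\varpi^c:0\le c<p-1\}$.
- In Case II, $\Theta=\{\theta^c:0\le c<p^w\}$.
- In Case III, $\Theta=\{\sqrt\delta\}$. Here $\delta$ runs over representatives of those classes in $F^\times/F^{\times2}$ for which $\delta$ or $\xi\delta$ is a square in $U(i)$.

By Lemma 1(2) for $U(i)$, the classes in Case III are exactly those that become squares in $C$. The next lemma is a local counterpart of the descriptions of cyclotomic radicals in [CPPP].

**Lemma 4.** *Suppose some positive power of $\alpha\in\overline F^\times$ lies in $F$. Then $\alpha\in C$ if and only if $\alpha\in F^\times\mu_\infty\Theta$.*

*Proof.* The set $F^\times\mu_\infty\Theta$ is a subgroup of $C^\times$. Conversely, let $\alpha\in C$. We may assume that its order modulo $F^\times$ is either prime to $p$ or a power of $p$.

Suppose the order is prime to $p$. Then $[U(\alpha):U]$ is prime to $p$, so $\alpha\in U(\mu_p)=U(\varpi)$. By Kummer theory over $U$, we have $\alpha\varpi^{-c}\in U$ for some $c$. Write this element as a product of a power of $\pi$, a root of unity of order prime to $p$, and a principal unit $\alpha_1$. Every conjugate of $\alpha_1$ over $F$ differs from it by a principal unit that is also a root of unity of order prime to $p$. So $\alpha_1\in F$. This suffices, because $\varpi\in F$ in Cases II and III.

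Suppose the order is a power of $p$. Lemma 2 gives $\alpha\in F^\times\mu_\infty$ in Case I. In Case III it gives $\alpha\in\mu_\infty\sqrt\delta$ for some $\delta\in F^\times$, and then $\sqrt\delta\in C$.

In Case II, let $\iota$ be the topological generator of $\operatorname{Gal}(C/U)$ with cyclotomic character $1+p^w$. Write $\iota\alpha/\alpha=\zeta^{p^w}$ with $\zeta\in\mu_{p^\infty}$. Then $\alpha/\zeta$ is fixed by $\iota$, so it lies in $U$, and (4) applies. ∎

Let $B=\bigoplus_k\mathbb Z/n_k$, so that $R=\bigoplus_{\nu\in B}Fx^\nu$. In this section, let $n$ be a common multiple of all the $n_k$ and of $(p-1)p^w$. Then $(x^\nu)^n\in F^\times$ for $\nu\in B$, and $\vartheta^n\in F^\times$ for $\vartheta\in\Theta$. Put
$$B_0=\{\nu\in B:\ (x^\nu)^n\in\mu_\infty(F)\,(y\vartheta)^n\text{ for some }y\in F^\times,\ \vartheta\in\Theta\}.$$
Membership is a finite test in $F^\times/F^{\times n}$. By Lemma 4, $\nu\in B_0$ if and only if the values of $x^\nu$ in $\overline F$ lie in $C$. So $B_0$ is a subgroup.

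Write $B_0=\bigoplus_{k=1}^d\langle\nu_k\rangle$, with $\nu_k$ of order $o_k$. Choose $y_k$ and $\vartheta_k$ for $\nu_k$ as in the definition of $B_0$. Then
$$\rho_k=(x^{\nu_k})^{o_k}/(y_k\vartheta_k)^{o_k}$$
is a root of unity. Put
$$\Omega=\{z\in(\mu_\infty)^d:\ z_k^{o_k}=\rho_k\text{ for all }k\}.$$

For $z\in\Omega$, write $z=\zeta\eta$ in the group $(\mu_\infty)^d$, with $\zeta$ of order $p^j$ and $\eta$ of order prime to $p$. Let $f_\eta$ be the multiplicative order of $q$ modulo the order of $\eta$. Define $e(z)$ and $f(z)$ as follows.

**Case I**, with $\vartheta_k=\varpi^{c_k}$. If $j\ge1$, put $e(z)=e_j$ and $f(z)=\operatorname{lcm}(f_j,f_\eta)$. If $j=0$, put $e(z)=e'/\gcd(e',c_1,\dots,c_d)$, and let $f(z)$ be the least $f\ge1$ for which some $\tau\in\mu_{p-1}$ satisfies
$$\bar\tau^{e'}=\bar\kappa^{\,q^f-1},\qquad\eta_k^{q^f-1}\tau^{c_k}=1\quad\text{for all }k.$$

**Case II**, with $\vartheta_k=\theta^{c_k}$. Let $f_*$ be the order of $\lambda=(\zeta_k^{\chi-1}\xi^{c_k})_k$ in $(\mu_{p^\infty})^d/\langle\zeta^{p^w}\rangle$. Put $e(z)=e_j$ and $f(z)=\operatorname{lcm}(f_*,f_\eta)$.

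**Case III**, with $\vartheta_k=\sqrt{\delta_k}$. Let $h=\max(0,j-1)$. For $H=F$ and $H=U$, let $V_H$ be the group generated by the square classes of the $\zeta_k^2\delta_k$ in $H(\mu_{2^h})$. Put
$$e(z)=e_h|V_U|,\qquad f(z)=\operatorname{lcm}\bigl(f_h|V_F|/|V_U|,\ f_\eta\bigr).$$

For $h\le w$, Proposition C computes $V_F$ and $V_U$ inside the fixed fields $F_0,\dots,F_w$. For $h>w$, Lemma 1 computes them. Namely, for $\zeta'\in\mu_{2^h}$ and $\delta\in F^\times$, the element $\zeta'\delta$ is a square in $H(\mu_{2^h})$ exactly when $\zeta'$ is not primitive and $\delta\in\mu_{2^\infty}(H(i))\,H(i)^{\times2}$.

**Theorem D.** *The type of $R$ is*
$$\sum_{z\in\Omega}\frac1{e(z)f(z)}\ \bigl[\,(B:B_0)\,e(z),\ f(z)\,\bigr].$$

*Proof.* Put $R_0=\bigoplus_{\nu\in B_0}Fx^\nu$. Let $X=\operatorname{Hom}_F(R,\overline F)$ and $X_0=\operatorname{Hom}_F(R_0,\overline F)$.

The set $X$ is a torsor under $\operatorname{Hom}(B,\mu_\infty)$, and $\operatorname{Gal}(\overline F/C)$ acts on it through a homomorphism to that group. The annihilator of the image is $B_0$. By duality, the image is $\operatorname{Hom}(B/B_0,\mu_\infty)$, whose orbits are the fibres of $X\to X_0$.

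Since $\operatorname{Gal}(\overline F/C)$ lies in inertia, the inertia orbits on $X$ are the full preimages of those on $X_0$. So the type of $R$ is that of $R_0$ with each ramification index multiplied by $(B:B_0)$.

The points of $X_0$ are the maps $x^{\nu_k}\mapsto y_kz_k\vartheta_k$ with $z\in\Omega$. Such a point has image $E=F(z_1\vartheta_1,\dots,z_d\vartheta_d)$, and its Galois orbit has $[E:F]$ elements. It remains to show that $E$ has type $[e(z),f(z)]$.

We use two observations. If $E$ contains a product of two elements of coprime orders modulo $F^\times$, then it contains both. Also, composing a field with the unramified field $F(\eta)$ changes its type from $[e,f]$ to $[e,\operatorname{lcm}(f,f_\eta)]$.

*Case I.* The field $E$ contains each $\zeta_k$ and each $\eta_k\varpi^{c_k}$. If $j\ge1$, it contains $\mu_p$ and hence $\varpi$. So $E=F_j(\eta)$, as required.

If $j=0$, then $E\subset U(\varpi)$. The automorphisms of $U(\varpi)$ inducing the $f$-th power of Frobenius on $U$ are given by $\varpi\mapsto\tau\varpi$, where $\tau\in\mu_{p-1}$ and $\bar\tau^{e'}=\bar\kappa^{q^f-1}$. This is because the minimal polynomial of $\varpi$ over $U$ is a binomial of degree $e'$ whose constant term is $-\kappa$ times a power of $\pi$. Such an automorphism fixes $E$ exactly when $\eta_k^{q^f-1}\tau^{c_k}=1$ for all $k$. Taking $f=0$ shows that the stabilizer in inertia has index $e(z)$. The least positive $f$ for which such an automorphism exists is the residue degree.

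*Case II.* Here $E=F(\eta)\,F((\zeta_k\theta^{c_k})_k)$. The inertia orbit of the tuple $(\zeta_k\theta^{c_k})_k$ is its coset under $\langle\zeta^{p^w}\rangle$, which has size $e_j$. The automorphism $\sigma^f$ multiplies the tuple by $\lambda^{\Sigma_f}$. By (1), it preserves that coset exactly when $f_*\mid f$.

*Case III.* Here $E=F(\eta)\,F_h\bigl((\sqrt{\zeta_k^2\delta_k})_k\bigr)$. By Kummer theory over $F_h$ and over $UF_h$, the second field has degree $|V_F|$ and ramification index $|V_U|$ over $F_h$. ∎

**Remark.** The proof gives the type at each individual point of $X$. It therefore applies to every field $L=K(\alpha_1,\dots,\alpha_l)$ with $\alpha_k^{n_k}=a_k\in K^\times$, whatever its degree. A $K$-embedding $L\to\overline F$ gives a point of $X$, and so some $z\in\Omega$. The prime of $L$ induced by that embedding has type $[(B:B_0)e(z),f(z)]$.

## 7. Examples and an application

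**The theorem of Scofield and Smith.** For $F=\mathbb Q_2$ we have $u=w=2$, $e_j=\varphi(2^j)$ and $f_j=g_j=1$. If $s<m$, then $b$ is $\pm2$, $\pm5$ or $\pm10$ modulo squares. Since $2i=(1+i)^2$, Case III reads as follows, with $b$ taken modulo squares.

- Rule 1 applies exactly when $(j,b)=(2,\pm2)$.
- Rule 2 applies exactly when $(j,b)$ is $(0,5)$, $(1,-5)$ or $(2,\pm10)$.

In Theorem B we have $a_H=1$. This covers all the cases of [SS, Theorem 1.1]. Case I with $F=\mathbb Q_p$ gives Smith's theorem for odd $p$.

Over $\mathbb Q$ with $n=p^m$, the residue degrees above $p$ are at most $2$. The next two examples show what changes over other fields.

**A quadratic base field.** Let $K=\mathbb Q(\sqrt{10})$ and $\mathfrak p\mid2$. Then $U=\mathbb Q_2^{\rm ur}(\sqrt2)$, and $u=2$, $w=3$, $e'=2$, $f'=1$. Take $b=6+\sqrt{10}$, which is a uniformizer, and $a=193\,b^8$.

The polynomial $x^{16}-a$ is Eisenstein above $193$. Since $193\equiv1\pmod{64}$ is a $16$-th power in $\mathbb Q_2$, we may replace $a$ by $b^8$ locally. So $s=3$ and $\varepsilon=1$.

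Put $\gamma=(\sqrt5-1)/2\in U$, with $\sqrt{10}=\sqrt2\sqrt5$. Then
$$\frac b{2+\sqrt2}=5-2\sqrt2+2\gamma(\sqrt2-1)\equiv\bigl(1+(1+\gamma)\sqrt2\bigr)^2\pmod4.$$
Choose $\xi$ with $\xi+\xi^{-1}=\sqrt2$. Then $\xi(2+\sqrt2)=(1+\xi)^2$, so $\xi b\in U(i)^{\times2}$ by Proposition C(3). Thus rule 2 applies for $j=3$. Since $v(b)$ is odd, $b$ is not a square in $U(i)$, and rule 3 applies for $j\le2$. Hence, in $L=K(\sqrt[16]a)$,
$$\mathfrak p\mathcal O_L=\mathfrak P_0^2\,\mathfrak P_1^2\,\mathfrak P_2^4\,\mathfrak P_3^2,\qquad\text{with residue degrees }1,1,1,4.$$

**Many residue degrees at once.** Let $p$ be odd and $F=\mathbb Q_p(\mu_{p^u})$ with $u\ge1$, so that $w=u$. Take $m\ge2u$ and $a=\omega^{p^{m-u}}=\theta^{p^m}$. Then $t=m$ and $r=u$, and
$$T(p^m,a)=\sum_{j=0}^{u}\varphi(p^j)\,[p^j,p^{u-j}]+\sum_{j=u+1}^{m-u}\varphi(p^u)\,[p^j,1].$$
All the residue degrees $1,p,\dots,p^u$ occur together. By weak approximation and Eisenstein's criterion at another prime, this type is realized by an irreducible binomial over $\mathbb Q(\mu_{p^u})$.

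**Common index divisors.** Let $G_{\mathfrak p}(L)$ be the least $N\ge1$ such that $\mathcal O_L\otimes_{\mathcal O_K}\mathcal O_F$ is generated by $N$ elements as an $\mathcal O_F$-algebra. In the language of [SS], $\mathfrak p$ is a common $N$-index divisor when $N<G_{\mathfrak p}(L)$.

Let $\ell_f$ be the number of primes of $L$ of residue degree $f$ above $\mathfrak p$. Let $P_N(f)$ be the number of closed points of degree $f$ in $\mathbb A^N_{\mathbb F_q}$. Pleasants's criterion [P] is
$$G_{\mathfrak p}(L)\le N\iff\ell_f\le P_N(f)\text{ for all }f.\tag{5}$$
Indeed, by Nakayama's lemma the left side says that $\mathcal O_L/\mathfrak p\mathcal O_L$ is a quotient of $\mathbb F_q[X_1,\dots,X_N]$. This algebra is a product of rings $\mathbb F_{q^f}[X]/(X^e)$. Each of them can be placed at any closed point of degree $f$, and the points must be distinct.

Our theorems therefore classify the common $N$-index divisors of radical extensions over every number field. They also give a sharp growth rate.

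**Corollary E.** *Let $Q=q^{f_w}$ be the size of the residue field of $F(\mu_{p^\infty})$. As $a$ ranges over the elements of $K^\times$ with $x^n-a$ irreducible,*
$$\max_aG_{\mathfrak p}\bigl(K(\sqrt[n]a)\bigr)=\log_Q\bigl(1+v_p(n)\bigr)+O(1).$$
*The implied constant depends only on $F$.*

*Proof.* Put $m=v_p(n)$. Counting points, and projecting $\mathbb A^{2+k}\to\mathbb A^2$, gives
$$P_N(f)\le q^{Nf},\qquad P_{2+k}(f)\ge q^{kf}P_2(f).$$

In Theorem A, each $j$ contributes $O(1)$ symbols. For $j>w$, all of them have residue degree $f_w$. In Theorem B, each symbol yields at most $P_2(f)$ primes of degree $f$. This is because the product of their residue fields has the form $\mathbb F[Y]/(Y^d-a_H)$ for a finite field $\mathbb F\supset\mathbb F_q$, and so has two generators over $\mathbb F_q$.

Hence there is a constant $c$, depending only on $F$, such that
$$\ell_f\le c(m+1)P_2(f)\ \text{ if }f_w\mid f,\qquad \ell_f\le cP_2(f)\ \text{ otherwise}.$$
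By (5), $G_{\mathfrak p}(L)\le2+k$ as soon as $Q^k\ge c(m+1)$ and $q^k\ge c$. This is the upper bound.

For the lower bound, use weak approximation to choose $a\in K\cap F^{\times n}$ with valuation $1$ at another prime. Then $x^n-a$ is irreducible over $K$, and $T(n,a)=T(n,1)$. Each $j$ with $w\le j\le m$ gives a separate factor $F_j$ of residue degree $f_w$. By (5), $Q^{G_{\mathfrak p}(L)}\ge m-w+1$. ∎

## References

[Ch] D. Chatelain, *Décomposition des idéaux dans une extension de Kummer cyclique*, Séminaire de Théorie des Nombres, Besançon, 1975–76.

[CPPP] C. W. Chan, A. Pajaziti, F. Perissinotto, A. Perucca, *The entanglement of radicals*, arXiv:2508.19211.

[H] E. Hecke, *Vorlesungen über die Theorie der algebraischen Zahlen*, Leipzig, 1923.

[La] S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.

[MV] H. B. Mann, W. Y. Vélez, *Prime ideal decomposition in $F(\sqrt[m]\mu)$*, Monatsh. Math. 81 (1976), 131–139.

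[P] P. A. B. Pleasants, *The number of generators of the integers of a number field*, Mathematika 21 (1974), 160–167.

[Sch] A. Schinzel, *Abelian binomials, power residues and exponential congruences*, Acta Arith. 32 (1977), 245–274.

[Sm] H. Smith, *Prime splitting and common index divisors in radical extensions*, arXiv:2409.08911.

[SS] D. Scofield, H. Smith, *Prime splitting and common $N$-index divisors in radical extensions: Part $p=2$*, arXiv:2512.23677.

[V1] W. Y. Vélez, *Prime ideal decomposition in $F(\mu^{1/p})$*, Pacific J. Math. 75 (1978), 589–600.

[V2] W. Y. Vélez, *The factorization of $p$ in $\mathbf Q(a^{1/p^k})$ and the genus field of $\mathbf Q(a^{1/n})$*, Tokyo J. Math. 11 (1988), 1–19.
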